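\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hopf bifurcation by weak coupling]{Hopf bifurcation by weak coupling in a heterogeneous diffusive predator--prey model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Lou and Xin: the unique
positive equilibrium of a heterogeneous diffusive predator--prey system on an
interval can lose stability through a simple, transverse Hopf bifurcation.
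A second-order eigenvalue calculation at weak coupling takes the place of
semiclassical analysis. The bifurcation parameter only translates the spectrum,
so that transversality is automatic. The argument allows any prey diffusion
rate, any nonconstant prey profile, concentrated or not, and any positive lower
threshold for the predator diffusion rate. The growth rate of the predator can
have either sign. The companion theorem for a concentrated predator follows by
a change of unknowns.
\vspace{1em}

\textbf{Keywords}: predator--prey system, spatial heterogeneity, weak coupling,
eigenvalue perturbation, Hopf bifurcation.

\textbf{AMS Subject Classification}: 35K57, 35B32, 35B35, 92D25.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

In the equations of Lotka \cite{Lotka} and Volterra \cite{Volterra}, the
coexistence equilibrium of a predator and its prey is a center. Self-limitation
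makes it asymptotically stable, and it stays so when the species diffuse in a
closed homogeneous habitat. Heterogeneous habitats are harder to analyze, because
the spatial modes interact; see \cite{CantrellCosner} for background.

We are concerned with the system
\begin{equation}
\left\{
\begin{aligned}
&u_t=d\,u_{xx}+u\bigl(r(x)-a(x)u-b(x)v\bigr),&&t>0,\quad x\in(0,1),\\
&v_t=D\,v_{xx}+v\bigl(m(x)+c(x)u-e(x)v\bigr),&&t>0,\quad x\in(0,1),\\
&u_x=v_x=0,&&t>0,\quad x\in\{0,1\},
\end{aligned}
\right.
\label{eq:model}
\end{equation}
for a prey density $u$ and a predator density $v$. The diffusion rates $d,D$ are
positive constants, the reaction coefficients are continuous, and
\begin{equation}
a,b,c,e>0\quad\text{on }[0,1].
\label{eq:positive}
\end{equation}
The linear stability of an equilibrium $(u^*,v^*)$ is decided by the spectrum of
\begin{equation}
\cL=
\begin{pmatrix}
d\partial_{xx}+r-2au^*-bv^*&-bu^*\\
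cv^*&D\partial_{xx}+m+cu^*-2ev^*
\end{pmatrix}
\label{eq:linearization}
\end{equation}
in $L^2((0,1))^2$, under Neumann boundary conditions.

L\'opez-G\'omez and Pardo \cite[Section~4]{LGP} showed that \eqref{eq:model} has
at most one positive equilibrium and that $\cL$ is invertible there; see
\cite{LGMH} for recent work on uniqueness. Lou and Xin \cite{LouXin} proved that
this equilibrium can nevertheless lose stability through a Hopf bifurcation.
They take for $u^*$ the ground state of a semiclassical double well. Harmonic
approximation and Agmon estimates isolate three slow modes, and a Schur
complement, controlled in $C^1$, carries an eigenvalue crossing from a
$3\times3$ matrix to $\cL$. They apply a related method to a nonlocal equation
in \cite{LouXinNonlocal}. Our aim is to prove the two theorems of \cite{LouXin},
in a stronger form, without these tools.

A \emph{coefficient family} consists of six functions $r,m,a,b,c,e$, smooth in
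$(x,\eta)\in[0,1]^2$ and satisfying \eqref{eq:positive} for each $\eta$. We write
$\cL_\eta$ for the linearization at its positive equilibrium. We say that the
equilibrium \emph{loses linear stability through a simple, transverse Hopf
bifurcation} at $\eta_{\mathrm H}\in(0,1)$ if the following hold.
\begin{enumerate}
\item[(H1)] For $\eta\in[0,1]$, the operator $\cL_\eta$ has two nonreal,
algebraically simple eigenvalues $\lambda(\eta),\overline{\lambda(\eta)}$, smooth
in $\eta$. The rest of its spectrum lies in a fixed half-plane $\Re z\le-\rho<0$.
\item[(H2)] $\Re\lambda(\eta_{\mathrm H})=0$, and $\Re\lambda'(\eta)>0$ on $[0,1]$.
\item[(H3)] A local branch of strictly positive, nonstationary, classical
time-periodic solutions of \eqref{eq:model} bifurcates from the equilibrium at
$\eta_{\mathrm H}$.
\end{enumerate}
In particular, the equilibrium is linearly stable for $\eta<\eta_{\mathrm H}$ and
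unstable for $\eta>\eta_{\mathrm H}$. By a \emph{profile} we mean a nonconstant
function $\phi\in C^\infty([0,1])$ with
\[
\phi>0\ \text{on }[0,1],\qquad \phi'(0)=\phi'(1)=0,\qquad \int_0^1\phi^2\dd x=1.
\]

\begin{theorem}[Hopf bifurcation with a prescribed prey profile]
\label{thm:prey}
Let $d,D_0>0$, a profile $\phi$, and a sign $\tau\in\{+,-\}$ be given. There are a
constant $V>0$ and a coefficient family with $r>0$ and $\tau m>0$, both
independent of $D$, with the following properties.
\begin{enumerate}
\item If $D>0$ and $\eta\in[0,1]$, then $(\phi,V)$ is the unique positive
equilibrium of \eqref{eq:model}.
\item If $D\ge D_0$, then $(\phi,V)$ loses linear stability through a simple,
transverse Hopf bifurcation at some $\eta_{\mathrm H}\in(0,1)$.
\end{enumerate}
\end{theorem}

To obtain \cite[Theorem~1.1]{LouXin}, take $d=\varepsilon^2$, any positive
$D_0(\varepsilon)$ that tends to zero with $\varepsilon$, and
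\[
\phi(x)=C_\varepsilon\exp\bigl(-\varepsilon^{-1}\cos^2 2\pi x\bigr),
\]
where $C_\varepsilon$ is the normalizing constant. The prey then concentrates at
$1/4$ and $3/4$ as $\varepsilon\to0$. The ground state used in \cite{LouXin} is
also a profile and may be chosen instead. The next result contains
\cite[Theorem~1.2]{LouXin} in the same way.

\begin{theorem}[Hopf bifurcation with a prescribed predator profile]
\label{thm:predator}
Let $D,d_0>0$ and a profile $\phi$ be given. There are a constant $U>0$ and a
coefficient family with $r>0>m$, both independent of $d$, with the following
properties.
\begin{enumerate}
\item If $d>0$ and $\eta\in[0,1]$, then $(U,\phi)$ is the unique positive
equilibrium of \eqref{eq:model}.
\item If $d\ge d_0$, then $(U,\phi)$ loses linear stability through a simple,
transverse Hopf bifurcation at some $\eta_{\mathrm H}\in(0,1)$.
\end{enumerate}
\end{theorem}

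The proof rests on two observations. First, remove self-limitation and let the
species interact with a small strength $\delta$. The double eigenvalue $0$ of the
uncoupled linearization splits into $\pm i\delta+\nu\delta^2+O(\delta^3)$, and an
explicit choice of couplings gives $\nu>0$. Since $\delta$ is chosen after
$d$, $D_0$ and $\phi$, we never need to estimate a spectral gap. Second, restore
self-limitation in such a way that $au^*$ and $ev^*$ equal the same constant. This
subtracts a multiple of the identity from the linearization. Varying the constant
moves the spectrum rigidly, and the pair crosses the imaginary axis at constant
speed. Thus our parameter enters $a,e,r,m$, whereas that of \cite{LouXin} enters
$c,m$.

From \cite{LouXin} we keep the device of prescribing an equilibrium with one
constant component and solving for the coefficients, the use of that constant to
fix the signs of $r$ and $m$, and the exchange of the two species. We also
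conclude as they do, with the theorem of Crandall and Rabinowitz \cite{CR} in a
space of continuous functions. Weak interaction amounts to fast dispersal, and the
idea that corrections to a fast-migration limit can break the Lotka--Volterra
center appears, for patch models, in Poggiale \cite{Poggiale} and Poggiale and
Auger \cite{PoggialeAuger}. See also \cite{Castella} for fast-migration
reductions, and \cite{SunChen} for Hopf bifurcation at large dispersal with a
Holling type~II response. The eigenvalue expansion is an instance of classical
perturbation theory \cite[Chapter~II]{Kato}; we derive it directly, to make its
uniformity in $D$ visible.

Section~\ref{sec:spectrum} constructs the couplings and contains all of the
spectral analysis. Theorem~\ref{thm:prey} is proved in Section~\ref{sec:prey}, and
Theorem~\ref{thm:predator} in Section~\ref{sec:predator}.

\section{Coupling Functions and the Weakly Coupled Spectrum}
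\label{sec:spectrum}

In this section, we fix $d,D_0>0$ and a profile $\phi$, and construct an operator
with exactly two unstable eigenvalues for every $D\ge D_0$. We write
$\langle f,g\rangle=\int_0^1f\bar g\dd x$, and $\|\cdot\|$ for $L^2$ norms and the
associated operator norms.

\subsection{Scalar operators and positive couplings}

On the domain $\{w\in H^2((0,1)):w'(0)=w'(1)=0\}$, consider
\[
H_1:=-d\partial_{xx}+d\,\frac{\phi''}{\phi}
\qquad\text{and}\qquad
H_2:=-D\partial_{xx},\quad D\ge D_0.
\]
Both are self-adjoint with compact resolvent. Integration by parts gives
\[
\langle H_1w,w\rangle=d\int_0^1\phi^2\,|(w/\phi)'|^2\dd x,
\]
so $H_1\ge0$ and $\ker H_1=\C\phi$. The kernel of $H_2$ consists of the constants,
and its other eigenvalues are at least $\pi^2D_0$. Hence there is $\mu>0$,
independent of $D$, such that the spectra of $H_1$ and $H_2$ lie in
$\{0\}\cup[\mu,\infty)$.

Let $R_j$ be zero on $\ker H_j$ and the inverse of $H_j$ on $(\ker H_j)^\perp$.
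Then $R_j$ is self-adjoint, $\|R_j\|\le1/\mu$, and $R_jH_jw$ is the component of
$w$ orthogonal to $\ker H_j$. Our first coupling function is
\[
\kappa:=1/\phi .
\]

\begin{lemma}[The second coupling function]
\label{lem:coupling}
There are $\beta\in C^\infty([0,1])$ and $\nu>0$, independent of $D$, such that
\begin{equation}
\langle\beta,\phi\rangle=1,\qquad
\langle R_1\beta,\kappa\rangle=-2\nu,\qquad
\beta>2\nu d\,|\phi''|\quad\text{on }[0,1].
\label{eq:coupling}
\end{equation}
\end{lemma}

\begin{proof}
The function $h:=\kappa-\phi$ is orthogonal to $\phi$, and $h\not\equiv0$ because
$\phi$ is not constant. Therefore $\langle R_1h,h\rangle>0$. For $s>0$, put
\[
\beta:=\phi-sh,\qquad \nu:=\tfrac s2\langle R_1h,h\rangle .
\]
The two equalities follow from $h\perp\phi$, $\kappa=\phi+h$ and $R_1\phi=0$. The
inequality holds for small $s$, since $\beta\to\phi$ uniformly and $\nu\to0$ as
$s\to0$.
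\end{proof}

\subsection{An unstable pair of eigenvalues}

For $\delta>0$, define
\begin{equation}
\cA_D:=-H+\delta N,\qquad
H:=\begin{pmatrix}H_1&0\\0&H_2\end{pmatrix},\qquad
N:=\begin{pmatrix}0&-\beta\\ \kappa&0\end{pmatrix}.
\label{eq:A}
\end{equation}
The operator $N$ is bounded, so $\cA_D$ has compact resolvent.

\begin{lemma}[Spectrum at weak coupling]
\label{lem:pair}
There is $\delta>0$ such that, for every $D\ge D_0$, the operator $\cA_D$ has two
algebraically simple eigenvalues $\lambda_D,\overline{\lambda_D}$ with
\begin{equation}
\Im\lambda_D>0,\qquad
\tfrac12\nu\delta^2<\Re\lambda_D<\tfrac32\nu\delta^2,
\label{eq:pair}
\end{equation}
and the rest of its spectrum lies in $\{\Re z<-\mu/2\}$.
\end{lemma}

\begin{proof}
All smallness conditions on $\delta$, and all constants in the $O$-terms, depend
only on $\mu$, $\nu$ and $\|N\|$. They are therefore independent of $D$. For
functions, the $O$-terms refer to the $L^2$ norm.

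\emph{Step 1: counting the eigenvalues.}
Let $\Sigma:=\{0\}\cup(-\infty,-\mu]$, and suppose that $\delta\|N\|<\mu/2$.
Self-adjointness gives $\|(z+H)^{-1}\|\le1/\operatorname{dist}(z,\Sigma)$. By the
Neumann series, $z+H-tN$ is invertible whenever $0\le t\le\delta$ and
$\operatorname{dist}(z,\Sigma)>\delta\|N\|$. The Riesz projection
\[
\frac1{2\pi i}\oint_{|z|=\mu/2}(z+H-tN)^{-1}\dd z
\]
is thus norm continuous in $t\in[0,\delta]$. Its rank is constant, and equals
$\dim\ker H=2$. Consequently, $\cA_D$ has exactly two eigenvalues in
$|z|\le\delta\|N\|$, counted with algebraic multiplicity, and the rest of its
spectrum lies in $\{\Re z<-\mu/2\}$.

\emph{Step 2: locating them.}
Let $\lambda=O(\delta)$ be one of the two eigenvalues, with an eigenvector
$(\xi,\psi)$ of norm one. Then
\begin{equation}
H_1\xi=-\delta\beta\psi-\lambda\xi,\qquad
H_2\psi=\delta\kappa\xi-\lambda\psi .
\label{eq:eigen}
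\end{equation}
Write $\xi=p\phi+\xi_\perp$ and $\psi=q+\psi_\perp$, where $p,q\in\C$,
$\xi_\perp\perp\phi$ and $\psi_\perp\perp1$. Applying $R_1$ and $R_2$ to
\eqref{eq:eigen} gives
\[
\xi_\perp=-\delta R_1(\beta\psi)-\lambda R_1\xi_\perp,\qquad
\psi_\perp=\delta R_2(\kappa\xi)-\lambda R_2\psi_\perp .
\]
Hence $\xi_\perp,\psi_\perp=O(\delta)$, and $|p|^2+|q|^2=1+O(\delta^2)$. We insert
these bounds back into the right-hand sides. Since $R_2(\kappa\phi)=R_21=0$, the
result is
\[
\xi_\perp=-\delta qR_1\beta+O(\delta^2),\qquad \psi_\perp=O(\delta^2).
\]
Now take the inner products of the equations \eqref{eq:eigen} with $\phi$ and $1$,
respectively. By \eqref{eq:coupling},
\[
\begin{aligned}
\lambda p&=-\delta\langle\beta\psi,\phi\rangle=-\delta q+O(\delta^3),\\
\lambda q&=\delta\langle\xi,\kappa\rangle=\delta p+2\nu\delta^2q+O(\delta^3).
\end{aligned}
\]
In matrix form,
\[
\begin{pmatrix}\lambda&\delta\\-\delta&\lambda-2\nu\delta^2\end{pmatrix}
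\begin{pmatrix}p\\q\end{pmatrix}=O(\delta^3).
\]
Multiplication by the adjugate matrix, which is $O(\delta)$, shows that the
determinant $\lambda^2-2\nu\delta^2\lambda+\delta^2$ is $O(\delta^4)$.
Equivalently,
\[
(\lambda-\nu\delta^2-i\delta)(\lambda-\nu\delta^2+i\delta)=O(\delta^4).
\]
The two factors differ by $2i\delta$, so one of them has modulus at least
$\delta$. The other is then $O(\delta^3)$; that is, for one choice of sign,
\[
\lambda=\pm i\delta+\nu\delta^2+O(\delta^3).
\]
For small $\delta$, it follows that $\lambda\notin\R$ and
$|\Re\lambda-\nu\delta^2|<\nu\delta^2/2$. As $\cA_D$ has real coefficients,
$\bar\lambda\ne\lambda$ is also an eigenvalue. The count in Step~1 forces both to
be algebraically simple.
\end{proof}

\section{Proof for a Prescribed Prey Profile}
\label{sec:prey}

In this section, we realize the translates of $\cA_D$ as linearizations of
\eqref{eq:model} and deduce Theorem~\ref{thm:prey}. Fix $\delta$ as in
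Lemma~\ref{lem:pair}, and set
\begin{equation}
\alpha_\eta:=\bigl(\tfrac32-\eta\bigr)\nu\delta^2
\in\bigl[\tfrac12\nu\delta^2,\tfrac32\nu\delta^2\bigr],\qquad \eta\in[0,1].
\label{eq:alpha}
\end{equation}

\subsection{The coefficients and the equilibrium}

Let $V:=4/(\nu\delta)$ if $\tau=+$, and $V:=1/(2\nu\delta)$ if $\tau=-$. Define
\begin{equation}
\begin{aligned}
a&:=\frac{\alpha_\eta}{\phi},&\qquad
b&:=\frac{\delta\beta}{\phi},&\qquad
r&:=\alpha_\eta+\frac{\delta V\beta-d\phi''}{\phi},\\
e&:=\frac{\alpha_\eta}{V},&
c&:=\frac{\delta\kappa}{V},&
m&:=\alpha_\eta-\frac{\delta}{V}.
\end{aligned}
\label{eq:coefficients}
\end{equation}

\begin{lemma}[Realization of the operator]
\label{lem:realization}
The functions \eqref{eq:coefficients} form a coefficient family independent of
$D$, with $r>0$ and $\tau m>0$. For all $D>0$ and $\eta\in[0,1]$, the pair
$(\phi,V)$ is an equilibrium of \eqref{eq:model}. For $D\ge D_0$, its
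linearization is
\begin{equation}
\cL_\eta=\cA_D-\alpha_\eta\,\mathrm{Id}.
\label{eq:shift}
\end{equation}
\end{lemma}

\begin{proof}
The six functions are smooth and do not involve $D$, and $a,b,c,e>0$. Since
$\delta V\ge1/(2\nu)$, the inequality in \eqref{eq:coupling} gives $r>0$. The
number $\delta/V$ equals $\nu\delta^2/4$ if $\tau=+$ and $2\nu\delta^2$ if
$\tau=-$, so \eqref{eq:alpha} gives $\tau m>0$. Finally,
\[
r-a\phi-bV=-d\phi''/\phi,\qquad m+c\phi-eV=0.
\]
These are the equilibrium equations for $(\phi,V)$. Together with
$a\phi=eV=\alpha_\eta$, they reduce \eqref{eq:linearization} to \eqref{eq:shift}.
\end{proof}

The next lemma is due to L\'opez-G\'omez and Pardo \cite[Theorem~4.1]{LGP}, and is
quoted from there in \cite{LouXin}. For completeness we include a short proof by
the classical method of compound matrices \cite{Schwarz,Muldowney}.

\begin{lemma}[Uniqueness]
\label{lem:unique}
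Under \eqref{eq:positive}, any two positive equilibria of \eqref{eq:model}
coincide.
\end{lemma}

\begin{proof}
Given positive equilibria $(u,v)$ and $(\tilde u,\tilde v)$, put $f=\tilde u/u-1$,
$g=\tilde v/v-1$, $F=du^2f'$ and $G=Dv^2g'$. Then $F$ and $G$ vanish at both
endpoints, $F'=u\tilde u(auf+bvg)$, and $G'=v\tilde v(-cuf+evg)$. Thus
\[
f'=k_1F,\qquad g'=k_2G,\qquad F'=k_3f+k_4g,\qquad G'=-k_5f+k_6g,
\]
with continuous $k_1,\dots,k_6>0$. Let $(f_j,g_j,F_j,G_j)$, $j=1,2$, solve this
linear system with the values $(1,0,0,0)$ and $(0,1,0,0)$ at $x=0$. Write
$[fg]=f_1g_2-f_2g_1$, and likewise for the other minors. Differentiation gives
\[
\begin{gathered}
{}[fg]'=k_1[Fg]+k_2[fG],\qquad [fF]'=k_4[fg],\qquad [gG]'=k_5[fg],\\
{}[Fg]'=k_3[fg]+k_2[FG],\qquad [fG]'=k_6[fg]+k_1[FG],\\
{}[FG]'=k_3[fG]+k_4[gG]+k_5[fF]+k_6[Fg].
\end{gathered}
\]
At $x=0$ we have $[fg]=1$, and the other five minors vanish. No coefficient is
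negative, so Picard iteration shows that all six minors are nonnegative. Hence
$[fg]\ge1$, then $[fF]>0$ on $(0,1]$, and then $[FG](1)>0$.

Since $F(0)=G(0)=0$, our solution is the combination of the two above with
coefficients $f(0),g(0)$. The conditions $F(1)=G(1)=0$ form a homogeneous system
for these coefficients, with determinant $[FG](1)\ne0$. Therefore $f=g=0$.
\end{proof}

\subsection{The crossing and the periodic solutions}

We use the following case of the Hopf bifurcation theorem
\cite[Theorem~1.11]{CR}, stated without normalizing the frequency.

\begin{theorem}[Crandall--Rabinowitz]
\label{thm:CR}
Let $L$ have compact resolvent and generate a strongly continuous analytic
semigroup on a real Banach space $X$. Suppose that its spectrum meets $i\R$
exactly in two algebraically simple eigenvalues $\pm i\omega$, $\omega>0$. Let
$\cF\in C^2(\R\times X,X)$ satisfy $\cF(\eta,0)=0$ for all $\eta$ and
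$\partial_w\cF(\eta_0,0)=0$. Suppose that the eigenvalue $\lambda(\eta)$ of
$L+\partial_w\cF(\eta,0)$ with $\lambda(\eta_0)=i\omega$ satisfies
$\Re\lambda'(\eta_0)\ne0$. Then there is a continuous branch $(\eta_s,T_s,w_s)$,
defined for small $s>0$, such that $w_s$ is a nonzero $T_s$-periodic solution of
\[
w_t=Lw+\cF(\eta_s,w),
\]
and $\eta_s\to\eta_0$, $T_s\to2\pi/\omega$, $\sup_t\|w_s(t)\|_X\to0$ as $s\to0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:prey}]
Take the family \eqref{eq:coefficients}. Lemmas~\ref{lem:realization}
and~\ref{lem:unique} give the signs of $r,m$ and assertion~(1).

Let $D\ge D_0$. By \eqref{eq:shift} and Lemma~\ref{lem:pair}, condition (H1) holds
with $\lambda(\eta)=\lambda_D-\alpha_\eta$ and $\rho=\mu/2$. By \eqref{eq:alpha}
and \eqref{eq:pair},
\[
\Re\lambda(\eta)=\nu\delta^2(\eta-\eta_{\mathrm H}),
\qquad\text{where}\quad
\eta_{\mathrm H}:=\frac32-\frac{\Re\lambda_D}{\nu\delta^2}\in(0,1).
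\]
This is (H2).

For (H3), let $X=C([0,1];\R)^2$. The deviation $w=(\xi,\psi)$ from the equilibrium
satisfies $w_t=\cL_{\eta_{\mathrm H}}w+\cF(\eta,w)$, where
\[
\cF(\eta,w)=\nu\delta^2(\eta-\eta_{\mathrm H})\,w
+\bigl(-a\xi^2-b\xi\psi,\ c\xi\psi-e\psi^2\bigr).
\]
As $a,b,c,e$ are affine in $\eta$, this formula defines a continuous polynomial
map $\R\times X\to X$. On $X$, the operator $\cL_\eta$ differs from the Neumann
operator $\operatorname{diag}(d\partial_{xx},D\partial_{xx})$ by a bounded
operator. It therefore has compact resolvent and generates a strongly continuous
analytic semigroup. Its generalized eigenfunctions, whether taken in $X$ or in
$L^2$, solve linear ordinary differential equations with smooth coefficients and
so are smooth. Hence (H1) and (H2) also hold on $X$, and Theorem~\ref{thm:CR}
applies with $\eta_0=\eta_{\mathrm H}$.

The resulting periodic solutions are defined for all $t\in\R$, hence classical by
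parabolic smoothing. For small $s$ they are uniformly close to the equilibrium,
hence strictly positive. They differ from it, so by Lemma~\ref{lem:unique} they
are not stationary. This proves (H3) and assertion~(2).
\end{proof}

\section{Proof for a Prescribed Predator Profile}
\label{sec:predator}

In this section, we let the predator carry the profile $\phi$ and show that the
linearization is similar to the operator already studied.

\begin{proof}[Proof of Theorem~\ref{thm:predator}]
Apply Section~\ref{sec:spectrum} with $(D,d_0,d)$ in place of $(d,D_0,D)$, so that
now $H_1=-D\partial_{xx}+D\phi''/\phi$ and $H_2=-d\partial_{xx}$. We obtain
$\beta,\nu,\delta$ independent of $d$, and operators $\cA_d$, $d\ge d_0$, whose
spectra are described by Lemma~\ref{lem:pair}. With $\alpha_\eta$ as in
\eqref{eq:alpha}, define
\[
\begin{aligned}
a&:=\frac{\alpha_\eta}{U},&\qquad
b&:=\frac{\delta\kappa}{U},&\qquad
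r&:=\alpha_\eta+\frac{\delta}{U},\\
e&:=\frac{\alpha_\eta}{\phi},&
c&:=\frac{\delta\beta}{\phi},&
m&:=\alpha_\eta-\frac{\delta U\beta+D\phi''}{\phi}.
\end{aligned}
\]
Since $\min\beta>0$, we can fix $U$ so large that $m<0$ on $[0,1]^2$. The other
five coefficients are positive. For every $d>0$, the identities
\[
r-aU-b\phi=0,\qquad m+cU-e\phi=-D\phi''/\phi
\]
show that $(U,\phi)$ is an equilibrium, and Lemma~\ref{lem:unique} gives
assertion~(1). For $d\ge d_0$, the linearization is
\[
\cL_\eta=
\begin{pmatrix}-H_2&-\delta\kappa\\ \delta\beta&-H_1\end{pmatrix}
-\alpha_\eta\,\mathrm{Id}
=S^{-1}\bigl(\cA_d-\alpha_\eta\,\mathrm{Id}\bigr)S,
\qquad S(\xi,\psi):=(\psi,-\xi).
\]
Similar operators have the same spectrum and algebraic multiplicities. Conditions
(H1)--(H3) now follow exactly as in the proof of Theorem~\ref{thm:prey}.
\end{proof}

\end{document}
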